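\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\lra}{\longrightarrow}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}
\title[Universal spaces by averaging]{Universal spaces of two-cell complexes by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localise at a prime $p>3$ and let $P=S^{2m}\cup_{\Sigma\Theta}e^{2n+1}$.
Grbi\'c proved that the homotopy fibre $U$ of $\Sigma^2\Theta$ is the
universal homotopy associative, homotopy commutative $H$--space on $P$.
We give a short, direct proof. By averaging over permutations of two and
of three letters, we construct a retraction of the James construction
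$J(P)$ onto $U$ which, up to homotopy, ignores the order of the letters in
a word. The $H$--structure and the universal property follow formally.
The proof needs no Whitehead products, Lie algebras or loop space
decomposition.
\end{abstract}
\maketitle

\section{Introduction}

The James construction solves a universal problem: maps from a connected
space $X$ to a homotopy associative $H$--space correspond to $H$--maps out
of $J(X)$ (cf.~\cite{J}). Gray~\cite{GEHP} posed the same problem for
$H$--spaces that are both homotopy associative and homotopy commutative.
As in~\cite{Gu}, we call these \emph{abelian}.

\begin{definition}
An abelian $H$--space $U_X$ with a map $i\colon X\lra U_X$ is a
\emph{universal space} of $X$ if, for every abelian $H$--space $Y$,
composition with $i$ is a bijection from the homotopy classes of $H$--maps
$U_X\lra Y$ to $[X,Y]$.
\end{definition}

Universal spaces need not exist. The known examples include those of
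spheres, of odd dimensional Moore spaces and of certain skeleta of
$\Omega^2S^{2n+1}$; see \cite[Section 4]{Gu} for a survey. In the Moore
space case, the abelian structure is due to Neisendorfer~\cite{N} and the
universal property to Gray~\cite{GEHP}. Our aim is to give a simple proof
of Grbi\'c's generalisation of that case.

Throughout, spaces are based, connected, of $CW$ type and localised at a
prime $p>3$. For $n\geq m\geq1$, fix a map
$\Theta\colon S^{2n-1}\lra S^{2m-1}$ and put
\[
A=S^{2m},\qquad P=A\cup_{\Sigma\Theta}e^{2n+1}.
\]
Both spaces are suspensions. The complex $P$ is written $P^{2n+1}$
in~\cite{Gr}; here $P^k$ and $A^k$ always denote cartesian powers. Let $U$
be the homotopy fibre of $\Sigma^2\Theta\colon S^{2n+1}\lra S^{2m+1}$.

\begin{theorem}[Grbi\'c~\cite{Gr}]
\label{main}
The space $U$ admits an abelian $H$--structure and a map $i\colon P\lra U$
that make it a universal space of $P$.
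\end{theorem}

The proof in~\cite{Gr} starts from Gray's decomposition of
$\Omega\Sigma P$~\cite{Go}. It uses the Lie algebra structure on homotopy
groups with coefficients in $P$~\cite{Gas}, and a basis for the commutator
subalgebra of a free Lie algebra, to lift the universal Whitehead product.
It then applies a criterion of Theriault (see \cite[Theorem 3.1]{Gr}).
Gray \cite[Theorem 3.7]{Gu} later gave a general criterion for
universality, but it takes the abelian structure and a splitting as
hypotheses, and for $U$ he refers to \cite{Gr} and \cite{Go} for these.

We use none of these results. Apart from elementary homotopy theory, we
need only the basic properties of the James construction and its relative
version, which realises $U$ as a subspace of $J(P)$. Call a map out of
$J(P)$ \emph{symmetric} if its restriction to each $P^k$ is invariant, up
to homotopy, under permutations of the coordinates. We prove that a
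symmetric map to an $H$--space is determined by its restriction to $U$
(Lemma~\ref{unique}), and that there is a symmetric retraction onto $U$
(Proposition~\ref{retraction}). The theorem follows from these two facts.
One cannot average over the symmetric group $\Sym_k$ when $k\geq p$, and
the point of the proof is that $\Sym_2$ and $\Sym_3$ suffice.

Several ingredients are borrowed. Lemma~\ref{square} is a form of the
splitting of $P\wedge P$ in~\cite{Gas}, and we include a proof. Telescopes
of self-maps are a standard source of retracts (cf.~\cite{C}). The
reduction to three letters is modelled on the overlap check in the
Poincar\'e--Birkhoff--Witt theorem (cf.~\cite{B}). Once an $H$--map out of
$J(P)$ is known to factor through $U$, the last formal steps in
Section~\ref{secuni} are those of \cite{Gr} and~\cite{Gu}.

\section{Preliminaries}

Two maps \emph{agree} on a subspace if their restrictions to it are
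homotopic, and \emph{invariant} means invariant up to homotopy.

A map of simply connected $p$--local spaces is an equivalence if it induces
isomorphisms in homology with coefficients in $\mathbb{Z}/p$ and in
$\mathbb{Q}$. We write $H_*$ for homology with either field as
coefficients. If $\widetilde H_*(P)=0$, all the spaces compared below are
acyclic and there is nothing to check for that field. So in homology
calculations we may assume that $\widetilde H_*(P)$ has a basis $x,u$,
where $x$ has even degree and comes from $A$, and $u$ has odd degree.

\subsection{The James construction}

Let $J=J(P)$ be the free monoid on $P$ with the basepoint as unit. Let
$J_k$ be the subspace of words of length at most $k$, and
$q_k\colon P^k\lra J$ the multiplication map. We recall the following
classical facts (cf.~\cite{J}, \cite[Chapter VII]{W}).
\begin{itemize}
\item $J\simeq\Omega\Sigma P$ as $H$--spaces, and $H_*(J)$ is the tensor
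algebra on $x,u$.
\item $J_k/J_{k-1}=P^{\wedge k}$, the inclusion
$\Sigma J_{k-1}\lra\Sigma J_k$ has a left homotopy inverse, and
$\bigvee_k\Sigma P^k\lra\Sigma J$ has a right homotopy inverse.
\item Every $H$--space $Y$ is a retract of $\Omega\Sigma Y$. If $Y$ is
homotopy associative, each map $P\lra Y$ extends to an $H$--map $J\lra Y$,
uniquely up to homotopy.
\end{itemize}

A \emph{face} of a product $W=W_1\times\dots\times W_k$ is the subspace on
which one chosen coordinate is the basepoint. Write
$\widehat W=W_1\wedge\dots\wedge W_k$.

\begin{lemma}
\label{james}
Let $Y$ be a loop space and $X$ any space.
\begin{enumerate}
\item[(a)] Every map $J_{k-1}\lra Y$ extends over $J_k$.
\item[(b)] Maps $J\times X\lra Y$ that become homotopic on every
$P^k\times X$ are homotopic. This also holds for any $H$--space $Y$.
\item[(c)] The homomorphism $[\widehat W\wedge X_+,Y]\lra[W\times X,Y]$ is
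injective. Its image consists of the classes that are trivial on
$F\times X$ for every face $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the facts above by taking adjoints; for (b)
use also the natural splitting of the suspension of a product. The same
splitting writes each class in $[W\times X,Y]$ uniquely as an ordered
product of classes pulled back from $X$ and from the spaces
$(\bigwedge_{j\in S}W_j)\wedge X_+$, where
$\emptyset\neq S\subseteq\{1,\dots,k\}$. Restriction to the $j$th face
deletes exactly the factors with $j\in S$. This gives (c).
\end{proof}

Gray's relative James construction (\cite{Gc}; see also
\cite[Section 4]{Gp}) is a model for the homotopy fibre of the pinch map
$P\cup CA\lra\Sigma A$. Up to reversing words, it is the subspace of $J$
consisting of the words whose letters, except possibly the last, lie in
$A$. The pinch map here is $\pm\Sigma^2\Theta$, so we may take
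\[
U=\bigcup_{k\geq1}q_k(A^{k-1}\times P)\subseteq J.
\]
Let $i\colon P\lra U$ and $g\colon U\lra J$ be the inclusions. The
filtration of $U$ by word length has quotients $A^{\wedge(k-1)}\wedge P$.
Hence $g_*$ is injective, and its image has basis $x^a,\ x^au$ for
$a\geq0$.

\subsection{The smash square of $P$}

Let $\tau$ interchange the factors of $P\wedge P$, and let
$j\colon A\wedge P\lra P\wedge P$ be the inclusion.

\begin{lemma}
\label{square}
For a loop space $Y$ and any based complex $Z$, restriction along $j$ is
an isomorphism from the $\tau$--invariant subgroup of
$[P\wedge P\wedge Z,Y]$ to $[A\wedge P\wedge Z,Y]$.
\end{lemma}
\begin{proof}
Let $\pi\colon P\wedge P\lra D=(E\Sym_2)_+\wedge_{\Sym_2}(P\wedge P)$ be
the map to the homotopy orbit space, so that $\pi\tau\simeq\pi$. As $p$ is
odd, $D$ is $p$--local and $\widetilde H_*(D)$ is the space of
coinvariants of $\tau_*$. This has basis $x\otimes x,\ x\otimes u$, so
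$\pi j$ is an equivalence. The map $\phi=(\pi j)^{-1}\pi$ satisfies
$\phi\tau\simeq\phi$ and $\phi j\simeq1$. Composition with $\phi\wedge1$
therefore proves surjectivity.

Use a suspension coordinate to form the self-map
$\varepsilon=j\phi+1-\tau$ of $P\wedge P$. In homology it fixes
$x\otimes x$ and $u\otimes x$, sends $x\otimes u$ to
$2x\otimes u-u\otimes x$, and doubles $u\otimes u$. So it is an
equivalence. If $d$ is invariant and $d\circ(j\wedge1)=0$, then
$d\circ(\varepsilon\wedge1)=0+d-d=0$, and so $d=0$.
\end{proof}

\section{Homotopy Associativity and Homotopy Commutativity of $U$}

\begin{definition}
For $h\colon J\times X\lra Y$, put
$h_k=h\circ(q_k\times1)\colon P^k\times X\lra Y$. The map $h$ is
\emph{symmetric} if $h_k$ is $\Sym_k$--invariant for every $k$. Maps
$J\lra Y$ are the case $X=*$.
\end{definition}

\begin{lemma}
\label{unique}
Let $Y$ be an $H$--space. Symmetric maps $h,h'\colon J\times X\lra Y$ that
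agree on $U\times X$ are homotopic.
\end{lemma}
\begin{proof}
Replacing $Y$ by $\Omega\Sigma Y$, we may assume that it is a loop space.
By Lemma~\ref{james}(b) it suffices to prove $h_k\simeq h'_k$, which holds
for $k=0$. If it holds for $k-1$, then $h_k^{-1}h'_k$ is trivial on all
faces, so by Lemma~\ref{james}(c) it is an element
$d\in[P^{\wedge k}\wedge X_+,Y]$. By the injectivity in that lemma, $d$ is
$\Sym_k$--invariant and vanishes on $A^{\wedge(k-1)}\wedge P\wedge X_+$.
Apply Lemma~\ref{square} in the coordinates $(k-1,k)$, then $(k-2,k-1)$,
and so on. Each application replaces one factor $A$ by $P$, and we end
with $d=0$.
\end{proof}

The next lemma is the inductive step in constructing a symmetric self-map
of $J$. We identify each face of $P^k$ with $P^{k-1}$ by deleting the
constant coordinate.

\begin{lemma}
\label{step}
Let $k\geq2$, and let $\beta\colon P^{k-1}\lra J$ be an
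$\Sym_{k-1}$--invariant map that agrees with $q_{k-1}$ on
$A^{k-2}\times P$. Suppose that some map $P^k\lra J$ agrees with $\beta$
on every face. Then there is such a map which is also $\Sym_k$--invariant
and agrees with $q_k$ on $A^{k-1}\times P$.
\end{lemma}
\begin{proof}
For $0\leq r\leq k-1$, let $T_r\subseteq[A^r\times P^{k-r},J]$ be the set
of classes that agree with $\beta$ on every face. It is non-empty by
hypothesis, so by Lemma~\ref{james}(c) it is a coset of the subgroup
\[
M_r=[A^{\wedge r}\wedge P^{\wedge(k-r)},J].
\]
Restriction maps $T_r$ to $T_{r+1}$. Since $\beta$ is invariant,
permutations of the last $k-r$ coordinates preserve $T_r$.

The group $M_r$ is abelian, because the source is a suspension, and it is
uniquely divisible by $2$ and $3$. So any $N$ elements
$c_1,\dots,c_N\in T_r$, with $N=2$ or $6$, have an \emph{average}
\[
c\cdot\Big(\frac1N\sum_{\nu=1}^N c^{-1}c_\nu\Big)\in T_r,
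\]
which is independent of the choice of $c\in T_r$. Averaging commutes with
restriction and with permutations of coordinates.

Let $s_l$ be the transposition $(l,l+1)$. For $r\leq k-2$ we claim:
\begin{equation}
\label{ext}
\text{each element of $T_{r+1}$ has a unique $s_{r+1}$--invariant
extension in $T_r$.}
\end{equation}
Indeed, averaging over $\{1,s_{r+1}\}$ gives an invariant element of
$T_r$. The invariant elements therefore form a coset of the invariant
subgroup of $M_r$, and this subgroup restricts isomorphically to $M_{r+1}$
by Lemma~\ref{square}.

Let $t_{k-1}$ be the restriction of $q_k$ to $A^{k-1}\times P$. It lies in
$T_{k-1}$ by the hypothesis on $\beta$. Use \eqref{ext} to extend it
successively to $t_{k-2},\dots,t_0$. We show by downward induction on $r$
that $t_r$ is $s_l$--invariant for $r<l<k$; the case $r=0$ proves the
lemma. For $l=r+1$ this holds by construction.

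If $l\geq r+3$, then $s_l$ commutes with $s_{r+1}$. So $t_rs_l$ is an
$s_{r+1}$--invariant extension of $t_{r+1}s_l=t_{r+1}$, and it equals
$t_r$ by \eqref{ext}.

If $l=r+2$, display only the coordinates $r+1,r+2,r+3$. We know that $t_r$
is invariant under interchanging the first two, and also the last two when
the first lies in $A$. Hence, as maps of $(a,b,z)\in A\times A\times P$,
\begin{align*}
t_r(z,a,b)&\simeq t_r(a,z,b)\simeq t_r(a,b,z)\\
&\simeq t_r(b,a,z)\simeq t_r(b,z,a)\simeq t_r(z,b,a).
\end{align*}
Thus all six permutations of $t_r$ restrict to $t_{r+2}$, and so does
their average $\overline t\in T_r$. Now $\overline t$ is invariant under
both $s_{r+1}$ and $s_{r+2}$. Applying \eqref{ext} twice, we find first
that $\overline t$ restricts to $t_{r+1}$ and then that
$\overline t=t_r$. So $t_r$ is $s_{r+2}$--invariant.
\end{proof}

This last average is the only place where we need $p\neq3$.

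\begin{proposition}
\label{retraction}
There is a symmetric map $\partial\colon J\lra U$ with
$\partial g\simeq1$.
\end{proposition}
\begin{proof}
We first construct a symmetric map $\sigma\colon J\lra J$ such that
$\sigma_k$ agrees with $q_k$ on $A^{k-1}\times P$ for all $k\geq1$. On
$J_1$ take the inclusion. Given $\sigma$ on $J_{k-1}$, choose any
extension over $J_k$, by Lemma~\ref{james}(a). The resulting map on $P^k$
restricts to $\sigma_{k-1}$ on every face. By Lemma~\ref{james}(c), it
differs from the map that Lemma~\ref{step} provides for
$\beta=\sigma_{k-1}$ by some $d\in[P^{\wedge k},J]$. Multiply the chosen
extension by the composite
\[
J_k\lra P^{\wedge k}\stackrel{d}{\lra}J.
\]
This leaves it unchanged on $J_{k-1}$ and gives $\sigma_k$ the required
properties, completing the construction.

The map $\sigma_*$ fixes $x^a$ and $x^au$. By symmetry, its value on a
monomial in $x$ and $u$ is unchanged when the letters are permuted with
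the Koszul sign. So it sends $x^aux^b$ to $x^{a+b}u$, and it kills every
monomial containing $u$ at least twice. In other words, $\sigma_*$ is a
projection onto $g_*H_*(U)$.

Let $\lambda$ be the inclusion of the first copy of $J$ in the mapping
telescope of $\sigma$. Then $\lambda g$ is a homology isomorphism, and
hence an equivalence. Put $\partial=(\lambda g)^{-1}\lambda$. It is
symmetric because $\lambda$ factors through $\sigma$ up to homotopy.
\end{proof}

Define a multiplication on $U$ by $y+z=\partial(gy\cdot gz)$. Since
$\partial g\simeq1$, this makes $U$ an $H$--space.

\begin{theorem}
\label{abelian}
The $H$--space $U$ is abelian, and $\partial$ is an $H$--map.
\end{theorem}
\begin{proof}
Consider the map $J\times J\lra U$ given by $(v,w)\mapsto\partial(vw)$. On
$P^k\times P^l$ it is the invariant map $\partial_{k+l}$. By
Lemma~\ref{james}(b), it is therefore symmetric in $v$, with the second
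factor as $X$, and it satisfies
\begin{equation}
\label{comm}
\partial(vw)\simeq\partial(wv).
\end{equation}
The map $(v,w)\mapsto\partial(g\partial v\cdot w)$ is also symmetric in
$v$, because $\partial$ is, and the two maps agree on $U\times J$. By
Lemma~\ref{unique} they are homotopic. By \eqref{comm} the same replacement
can be made in the second variable, so
\[
\partial(vw)\simeq\partial(g\partial v\cdot w)
\simeq\partial(g\partial v\cdot g\partial w)=\partial v+\partial w.
\]
Thus $\partial$ is an $H$--map. For every $X$, the map $[X,J]\lra[X,U]$
preserves products and is onto. The product on $[X,U]$ is therefore
associative, and it is commutative by \eqref{comm}.
\end{proof}

\section{The Universal Property of $U$}
\label{secuni}

\begin{theorem}
\label{universal}
For every map $f\colon P\lra Y$ to an abelian $H$--space there is an
$H$--map $\overline f\colon U\lra Y$ with $\overline fi\simeq f$, and it is
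unique up to homotopy.
\end{theorem}
\begin{proof}
Let $\widetilde f\colon J\lra Y$ be the $H$--map extending $f$, and put
$\overline f=\widetilde fg$, so that $\overline fi\simeq f$. The map
$\widetilde f$ is symmetric, since $\widetilde f_k$ is the sum of the $k$
classes $f\circ\mathrm{pr}_l$ in the commutative monoid $[P^k,Y]$. The map
$\overline f\partial$ is also symmetric, and it agrees with $\widetilde f$
on $U$. Lemma~\ref{unique} gives $\overline f\partial\simeq\widetilde f$.
Hence
\[
\overline f(y+z)=\overline f\partial(gy\cdot gz)
\simeq\widetilde f(gy\cdot gz)\simeq\overline fy+\overline fz,
\]
and $\overline f$ is an $H$--map.

If $h\colon U\lra Y$ is any $H$--map with $hi\simeq f$, then
$h\partial$ is an $H$--map extending $f$. So
$h\partial\simeq\widetilde f$, and
$h\simeq h\partial g\simeq\overline f$.
\end{proof}

Theorems~\ref{abelian} and~\ref{universal} complete the proof of
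Theorem~\ref{main}.

\section{The $H$--exponent of $U$}

We do not revisit the homotopy exponent bounds that are deduced from
Theorem~\ref{main} in~\cite{Gr}. We record only the application to power
maps, which follows the argument given there for Moore spaces.

\begin{corollary}
The $N$th power map of $U$ is null homotopic if and only if $N$
annihilates the identity class in $[\Sigma P,\Sigma P]$.
\end{corollary}
\begin{proof}
Since $U$ is abelian, its power maps are $H$--maps. By
Theorem~\ref{universal}, the $N$th one is null homotopic exactly when
$N\cdot i=0$ in $[P,U]$. As $P$ is a suspension and $\partial g\simeq1$,
composition with $g$ is an injective homomorphism
$[P,U]\lra[P,J]\cong[\Sigma P,\Sigma P]$. It sends $i$ to the identity.
\end{proof}

When $n=m$ and $\Theta$ has degree $p^r$, the space $\Sigma P$ is a
mod~$p^r$ Moore space, whose identity has order $p^r$. This recovers
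Neisendorfer's theorem~\cite{N} that $S^{2n+1}\{p^r\}$ is an abelian
$H$--space of $H$--exponent $p^r$.

\end{document}
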